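\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The bandwidth of supercritical random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find an asymptotic formula for the bandwidth of a random geometric graph of
bounded mean degree, in every dimension $d\ge2$ and throughout the
supercritical phase. The method also gives limit theorems for lattice
percolation and random quadrangulations, and an approximation scheme for the
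bandwidth of meshes.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph with $n$ vertices. The \emph{width} of a bijection
$\pi:V(G)\to\{1,\dots,n\}$ is the largest value of $|\pi(u)-\pi(v)|$ over the
edges $uv$, and the \emph{bandwidth} $\bw(G)$ is the least possible width.
Fix $d\ge 2$. Form $G(n,r)$ by choosing $n$ independent uniform points in a
unit cube of $\R^d$ and joining those at Euclidean distance at most $r$. We
study $\bw(G(n,r))$ when $nr^d=\lambda$ is fixed, so that the mean degree is
bounded. There is a giant component when $\lambda$ exceeds the critical
intensity $\lambda_c$ of continuum percolation.

In 2000, Penrose \cite{Pen00} found the growth rate of the bandwidth for
supercritical random geometric graphs and lattice percolation (see also Ch.~12
of \cite{Pen03}). For $G(n,r)$ his result is that, with probability tending
to~$1$,
\begin{equation}\label{penrose}
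c_1 nr\le \bw(G(n,r))\le c_2nr,
\end{equation}
where $c_1,c_2$ are positive constants. D\'iaz, Penrose, Petit and Serna
\cite{DPPS01} obtained an asymptotic formula in the plane when the mean degree
grows faster than $\log n$. In that range it is asymptotically optimal to sort
the points by one coordinate. The same authors \cite{DPPS00} proved convergence
theorems for other layout costs in the subcritical phase. As far as we know,
the convergence of $\bw(G(n,r))/nr$ has remained open for every fixed
$\lambda>\lambda_c$.

When the mean degree is bounded, shortest paths are crooked, and sorting by a
coordinate makes no use of this. One can sort instead by graph distance from a
face of the cube. The shape theorem then gives the average size of a level set,
but the width depends on the \emph{largest} level set, about which the shape
theorem says nothing. We show that any ordering that is good on average can be
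perturbed into one that is good everywhere, at a cost of a factor $1+o(1)$.

To state the result, join the points of a Poisson process of intensity
$\lambda>\lambda_c$ in $\R^d$ when they are at distance at most $1$. Let
$\theta(\lambda)$ be the proportion of points in the infinite cluster. Let
$\kappa(\lambda)$ be the stretch factor, that is, the limiting ratio of graph
distance to Euclidean distance in this cluster. For bond percolation on $\Z^2$
with parameter $p>\frac12$, define $\theta(p)$ and $\kappa(p)$ in the same way,
with $\kappa(p)$ measured along an axis.

\begin{thm}\label{main}
\begin{enumerate}
\item Let $d\ge2$, $\lambda>\lambda_c$ and $r=(\lambda/n)^{1/d}$. Then, in
probability,
\[
\frac{\bw(G(n,r))}{nr}\to\frac{\theta(\lambda)}{\kappa(\lambda)}
\qquad(n\to\infty).
\]
\item Let $\frac12<p\le1$, and let $H_m$ be the graph of open edges of $\Z^2$ in
$[-m/2,m/2]^2$. Then $\bw(H_m)/m\to\theta(p)/\kappa(p)$ in probability as
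$m\to\infty$.
\end{enumerate}
\end{thm}

Theorem \ref{perc} below covers both models in all dimensions and all convex
domains. The perturbation argument uses nothing about the graph except volume
bounds. It therefore also yields a randomized approximation scheme for graphs
of regular superlinear growth (Theorem \ref{det}). Likewise, it shows that the
bandwidth of a random quadrangulation with $n$ faces, divided by $n^{3/4}$,
has a limit law (Theorem \ref{maps}).

We write $A\ll B$ or $A=O(B)$ when $|A|$ is at most a constant multiple of $B$.
Graph distance is denoted by $\dist$, balls $B(v,r)$ are closed, and $|I|$ is
the length of an interval $I$.

\section{Orderings and Lipschitz functions}

Let $X=(X,\rho,\mu)$ be a compact metric space with a finite measure. For
$f:X\to\R$ and $\eta\ge0$, put
\[
\Lambda_\eta(f)=\Lambda_\eta(f;\mu)=\sup_I\frac{\mu(f\in I)}{|I|+\eta},
\]
where $I$ runs over compact intervals of positive length. Thus $\Lambda_0(f)$
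is the supremum of the density of $f$, and $\Lambda_\eta$ disregards the
behavior of $f$ on scales below $\eta$. Define
\[
\beta_\eta(X)=\inf\{\Lambda_\eta(f): f\text{ is $1$-Lipschitz}\},
\qquad \beta(X)=\beta_0(X).
\]
A finite set carries its uniform probability measure unless another measure is
specified.

\begin{lem}\label{order}
Let $G$ have $n$ vertices and at least one edge, and let $D\ge1$.
\begin{enumerate}
\item If $\pi$ has width $w$, then $f=\pi/(wD)$ changes by at most $1/D$ along
each edge, and $\Lambda_\eta(f)\le wD/n$ for $\eta\ge1/D$.
\item If $f$ changes by at most $t$ along each edge and $\eta>0$, then sorting
the vertices by $f$ gives width at most $n\Lambda_\eta(f)(t+\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), at most $wD|I|+1\le wD(|I|+1/D)$ vertices have $f\in I$. In (ii), the
values of $f$ at all vertices placed between the ends of an edge lie in one
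interval of length $t$.
\end{proof}

Part (ii) loses nothing when $\eta$ is much smaller than $t$, whereas a scaling
limit only controls $\Lambda_\eta$ for fixed $\eta$. The next two lemmas make
this control precise.

\begin{lem}\label{stable}
Let $\mu,\mu'$ be finite measures on a compact metric space, at Prokhorov
distance less than $\delta$. Let $F$ be $1$-Lipschitz, and suppose that
$|f-F|\le\delta$ on the support of $\mu'$. Then for $\eta>0$, each of
$\Lambda_\eta(F;\mu)$ and $\Lambda_\eta(f;\mu')$ is at most $\delta/\eta$ plus
$1+4\delta/\eta$ times the other.
\end{lem}

\begin{proof}
If $I'$ is the closed $2\delta$-neighborhood of $I$, then
$\mu'(f\in I)\le\mu(F\in I')+\delta$ and $\mu(F\in I)\le\mu'(f\in I')+\delta$.
\end{proof}

\begin{lem}\label{limit}
\begin{enumerate}
\item $\beta_\eta(X)$ increases to $\beta(X)$ as $\eta\downarrow0$.
\item For $\eta>0$, the functional $\beta_\eta$ on compact metric probability
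spaces is at most $1/\eta$, and it is continuous in the
Gromov--Hausdorff--Prokhorov (GHP) topology.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b=\lim_{\eta\downarrow0}\beta_\eta(X)$. Clearly $b\le\beta(X)$, so we may
assume $b<\infty$. Choose $1$-Lipschitz functions $f_\eta$ that vanish at a fixed
point and have $\Lambda_\eta(f_\eta)\le b+\eta$. Along a subsequence they
converge uniformly to a $1$-Lipschitz $f$. Then
$\mu(f\in I)\le(b+o(1))(|I|+o(1))$ for every $I$, which gives (i).

For (ii), embed two nearby spaces in a common one. A $1$-Lipschitz function on
either space extends to the common space with the same constant, and
Lemma \ref{stable} applies.
\end{proof}

We can now state a more general form of Theorem \ref{main}. Let $\Gamma$ be
either the Poisson graph of Section 1 with $\lambda>\lambda_c$, or the graph of
open edges in bond percolation on $\Z^d$ with $p_c<p\le1$. Let $\CC$ be its
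infinite cluster and $\vartheta$ the number of vertices of $\CC$ per unit
volume. Let $\nu$ be the norm that describes graph distances in $\CC$ (see
Lemma \ref{known}). We write $\Gamma[U]$ for the subgraph induced by the
vertices in $U$.

\begin{thm}\label{perc}
Let $d\ge2$, and let $\Omega\subset\R^d$ be a compact convex set with $0$ in its
interior. Then, in probability as the real number $m$ tends to infinity,
\[
m^{1-d}\bw(\Gamma[m\Omega])\to\vartheta\,\beta(\Omega,\nu,\vol).
\]
\end{thm}

For $K,D\ge1$, call a finite metric space $(V,\rho)$ \emph{$(K,D)$-regular} if
for all $r\in[1/D,1]$,
\begin{enumerate}
\item[(R1)] $\mu(B(v,r))\le Kr^{1+1/K}$ for every $v\in V$;
\item[(R2)] any set of points at mutual distances greater than $r$ has at most
$Kr^{-K}$ elements.
\end{enumerate}
A connected graph $G$ is $(K,D)$-regular if the space $G/D=(V(G),\dist/D)$ is.
From now on
\[
a=\frac1{10K},
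\]
and $\eta_0=\eta_0(K)$ is a sufficiently small positive number.

\begin{thm}\label{det}
Let $G$ be a connected $(K,D)$-regular graph with $n\ge2$ vertices.
\begin{enumerate}
\item For $1/D\le\eta\le\eta_0$,
\[
\beta_\eta(G/D)\le\frac{D\bw(G)}n\le(1+12\eta^a)\,\beta_\eta(G/D).
\]
\item Let $0<\eps\le1$ and $D\ge D_0(K,\eps)$. A randomized algorithm, given
$G$, $K$, $D$ and $\eps$, finds an ordering of width at most $(1+\eps)\bw(G)$
with probability at least $\frac12$. It uses $O_{K,\eps}(n^3)$ operations on
real numbers.
\end{enumerate}
\end{thm}

For example, suppose every ball of radius $k\in[1,\diam G]$ has between
$ck^\alpha$ and $Ck^\alpha$ vertices, with $\alpha>1$. Then $G$ is
$(K,\diam G)$-regular with $K=K(c,C,\alpha)$. For general graphs, and even for
caterpillars, approximating the bandwidth within any constant factor is NP-hard
\cite{DFU}. The exponent in (R1) must exceed $1$: a long path has bandwidth $1$,
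and adding one chord to form a triangle doubles the bandwidth without changing
the scaling limit.

\begin{thm}\label{maps}
\begin{enumerate}
\item Let $G_n$ be random connected graphs, let $D_n\to\infty$, and suppose that
$G_n/D_n\to X$ in distribution for the GHP topology. Suppose that for each
$\eps>0$ there is a $K$ such that, for all large $n$, $G_n$ is $(K,D_n)$-regular
with probability at least $1-\eps$. Then $0<\beta(X)<\infty$ almost surely, and
$D_n\bw(G_n)/\#V(G_n)\to\beta(X)$ in distribution.
\item Let $Q_n$ be a uniform rooted planar quadrangulation with $n$ faces, and
let $\mathbb S$ be the Brownian sphere. Then
$n^{-3/4}\bw(Q_n)\to(9/8)^{1/4}\beta(\mathbb S)$ in distribution.
\end{enumerate}
\end{thm}

\section{A smoothing lemma}

Sorting by a random Lipschitz function is the basis of the polylogarithmic
approximation algorithm for bandwidth of Feige \cite{Fe}. We cannot afford to
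lose even a constant factor. So we start from a function that is good on a
coarse scale, and add small random perturbations at successively finer scales.

The perturbations are built from randomly shifted distance functions, a device
used by Miller, Peng and Xu \cite{MPX} to decompose graphs. We take the shifts
to have the Gumbel law. Since this law is max-stable, the perturbation has
exactly the same distribution at every point. On average, adding it therefore
acts as a convolution.

\begin{lem}\label{step}
Let $(V,\rho)$ be $(K,D)$-regular, and let $0<\eta\le\eta_0$ satisfy
$\eta^{1-2a}\ge1/D$. Suppose that $f:V\to\R$ and $\Lambda_\eta(f)\le C$, where
$C\ge1/(3K)$. Then there is a random function $h$, which is always
$2\eta^a$-Lipschitz, such that with probability at least $1-\eta$,
\[
\Lambda_{\eta^{1+a}}(f+h)\le(1+\eta^a)^3C.
\]
\end{lem}

\begin{proof}
Put $n=\#V$, $\delta=\eta^a$ and $s=\eta^{1-2a}$. Let $S$ be a maximal set of
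points at mutual distances greater than $s$. Every point is within $s$ of $S$,
and $\#S\le K\eta^{-K}$ by (R2). Let $\xi$ and $\xi_x$ $(x\in S)$ be independent,
each with distribution function $\exp(-e^{-t})$. Define
\[
g(v)=\max_{x\in S}\bigl(s\xi_x-\rho(v,x)\bigr),\qquad
\ell(v)=s\log\sum_{x\in S}e^{-\rho(v,x)/s},\qquad h=\delta(g-\ell).
\]
Both $g$ and $\ell$ are $1$-Lipschitz, so $h$ is $2\delta$-Lipschitz. Also,
\[
\PP(g(v)\le t)=\prod_{x\in S}\exp\bigl(-e^{-(t+\rho(v,x))/s}\bigr)
=\exp\bigl(-e^{-(t-\ell(v))/s}\bigr).
\]
Hence, for every $v$, the variable $h(v)$ has the law of $\eta^{1-a}\xi$. Its
density $q$ is unimodal, and $\max q\le\eta^{a-1}$.

Consider the probability measure $\bar\mu(J)=\EE\,\mu(f+h\in J)$ on $\R$. The sets
$\{q>t\}$ are intervals, so the density of $\bar\mu$ at $y$ is
\begin{equation}\label{dens}
\begin{split}
\int_0^{\max q}\mu\bigl(q(y-f)>t\bigr)\,dt
&\le C\int_0^{\max q}\bigl(|\{q>t\}|+\eta\bigr)\,dt\\
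&\le(1+\delta)C.
\end{split}
\end{equation}
Let $M=\lceil6K\eta^{-1-a}\rceil$, and divide $\R$ into intervals $J_1,\dots,J_M$
of $\bar\mu$-measure $1/M$. We will show that, with probability at least $1-\eta$,
\begin{equation}\label{cells}
\mu(f+h\in J_i)\le(1+\delta)^2/M\qquad(1\le i\le M).
\end{equation}
This suffices. Indeed, all but at most two of the $J_i$ that meet an interval
$I$ are contained in $I$, and $2/M\le C\eta^{1+a}$. So \eqref{dens} and
\eqref{cells} give
\[
\mu(f+h\in I)\le(1+\delta)^2\bigl(\bar\mu(I)+2/M\bigr)
\le(1+\delta)^3C(|I|+\eta^{1+a}).
\]

To prove \eqref{cells}, we first localize $h$. Put $T=(K+3)\log(1/\eta)$ and
$R=(2T+1)s$. Let $E$ be the event that $|\xi_x|\le T$ for all $x\in S$. Since
$\PP(|\xi|>T)\le2e^{-T}$,
\[
\PP(E^c)\le2K\eta^3\le\delta/M.
\]
Define $h'$ like $h$, but with the maximum in $g(v)$ restricted to
$x\in B(v,R)$. On $E$, the point of $S$ nearest to $v$ contributes at least
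$-sT-s$ to the maximum, and every $x\notin B(v,R)$ contributes less. Hence $h'=h$
on $E$. Fix $i$, and let $N$ be the number of $v$ with $f(v)+h'(v)\in J_i$. Then
\[
\EE N\le n\bigl(1/M+\PP(E^c)\bigr)\le N_0:=(1+\delta)n/M.
\]

Let $k=\max_v\#B(v,2R)$. We have $1/D\le2R\le1$ and $1/K=10a$. Also
$(1-2a)(1+10a)\ge1+6a$, because $a\le\frac1{10}$. So (R1) gives
\[
k\le nK(4T+2)^2\eta^{1+6a}\le n\eta^{1+5a}.
\]
We finish with a coloring argument, as in Janson \cite{Ja}. Color $V$ greedily
with $k$ colors so that points of the same color are more than $2R$ apart. Write
$N=N_1+\dots+N_k$ accordingly. Points of the same color use disjoint sets of the
$\xi_x$, so each $N_j$ is a sum of independent indicators. By H\"older's
inequality, for $t>0$,
\[
\EE e^{tN/k}\le\prod_{j=1}^k\bigl(\EE e^{tN_j}\bigr)^{1/k}
\le\exp\bigl((e^t-1)N_0/k\bigr).
\]
Taking $t=\log(1+\delta)$ and using $M\le7K\eta^{-1-a}$, we obtain
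\[
\PP\bigl(N\ge(1+\delta)N_0\bigr)\le\exp\Bigl(-\frac{\delta^2N_0}{3k}\Bigr)
\le\exp\Bigl(-\frac{\eta^{-2a}}{21K}\Bigr).
\]
Therefore \eqref{cells} fails with probability at most
$2K\eta^3+M\exp(-\eta^{-2a}/(21K))$. This is less than $\eta$ when $\eta_0$ is
small.
\end{proof}

In the next lemma the graph need not be connected, and $\rho$ need not be its
graph metric.

\begin{lem}\label{smooth}
Let $(V,\rho)$ be $(K,D)$-regular with $n$ points. Let $G$ be a graph on $V$ and
$f:V\to\R$ a function such that
\[
\rho(u,v)\le1/D,\qquad|f(u)-f(v)|\le1/D
\]
for every edge $uv$. Suppose that $1/D\le\eta\le\eta_0$ and
$\Lambda_\eta(f)\le C$, where $C\ge1/(3K)$. Then
\[
\bw(G)\le(1+12\eta^a)\,Cn/D.
\]
Given $\rho$ and $f$, an ordering of at most this width can be found with
probability at least $\frac12$, using $O_K(n^2\log\log D)$ real operations.
\end{lem}

\begin{proof}
Put $\eta_1=\eta$ and $\eta_{j+1}=\eta_j^{1+a}$. Let $J$ be the first index with
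$\eta_J^{1-2a}<1/D$. Then $J\ll_K\log\log D$ and
\[
\eta_J\le D^{-1-2a}\le\eta^a/D.
\]
We may assume that $\eta_0^{a^2}\le\frac12$ and $\eta_0^a\le\frac1{100}$, so that
$\sum_j\eta_j^a\le2\eta^a$ and $\sum_j\eta_j\le2\eta$. Apply Lemma \ref{step}
successively with $\eta_1,\dots,\eta_{J-1}$. With probability at least $1-2\eta$,
this produces a function $f^*$ such that $f^*-f$ is $4\eta^a$-Lipschitz and
$\Lambda_{\eta_J}(f^*)\le e^{6\eta^a}C$.

Along an edge, $f^*$ changes by at most $(1+4\eta^a)/D$. By Lemma
\ref{order}(ii), sorting by $f^*$ gives width at most
\[
e^{6\eta^a}(1+5\eta^a)\,Cn/D\le(1+12\eta^a)\,Cn/D.
\]
Each application of Lemma \ref{step} requires only $S$, the variables $\xi_x$ and
the function $h$, and these are found in $O(n^2)$ operations.
\end{proof}

\section{Estimates for the infinite cluster}

We use the following known properties of $\Gamma$.

\begin{lem}\label{known}
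\begin{enumerate}
\item For every box $U$, $m^{-d}\#(\CC\cap mU)\to\vartheta\vol(U)$ in
probability. Here $\vartheta>0$, and $\vartheta=\lambda\theta(\lambda)$ or
$\theta(p)$ according to the model.
\item There is a deterministic norm $\nu$ such that, almost surely, for every
$u\in\CC$,
\[
\dist(u,v)=\nu(v)+o(|v|)\qquad(v\in\CC,\ |v|\to\infty).
\]
In the Poisson model $\nu(x)=\kappa(\lambda)|x|$. In the lattice model $\nu$ has
the symmetries of $\Z^d$.
\item The probability that a typical vertex lies in a finite cluster with at
least $k$ vertices is $O(\exp(-ck^{(d-1)/d}))$ for some $c>0$.
\end{enumerate}
\end{lem}

Item (i) is the ergodic theorem. Item (ii) is the shape theorem. For the lattice
see Garet and Marchand \cite{GM}, and for the Poisson model see Yao, Chen and Guo
\cite{YCG}, or Theorem 1.1 of \cite{Col} with unit passage times. For (iii), see
Theorem 8.65 of \cite{Gr} and Ch.~10 of \cite{Pen03}.

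Fix $\Omega$ as in Theorem \ref{perc}, and put
\[
V_m=\CC\cap m\Omega,\qquad
\sigma_m=\frac1{\vartheta m^d}\sum_{v\in V_m}\delta_{v/m}.
\]
In the next lemma, $\dist$ is the distance in the whole of $\CC$.

\begin{lem}\label{est}
As $m\to\infty$, the following hold.
\begin{enumerate}
\item $\sigma_m$ converges weakly to Lebesgue measure on $\Omega$, in probability.
\item $m^{-1}\max_{u,v\in V_m}|\dist(u,v)-\nu(u-v)|\to0$ in probability.
\item With probability tending to $1$, each finite cluster that meets $m\Omega$
has at most $m^{1/2}$ vertices.
\item There is a constant $K$ such that, with probability tending to $1$, the
space $V_m$ with metric $|u-v|/m$ is $(K,m)$-regular.
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) follows from Lemma \ref{known}(i). Item (iii) follows from Lemma
\ref{known}(iii) by taking the expected number of offending vertices in $m\Omega$.

For (ii), fix $x\in\Omega$. Let $z=\lfloor mx\rfloor\in\Z^d$, and let $\tilde z$ be
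the vertex of $\CC$ nearest to $z$, with ties broken lexicographically. Both
models are invariant under $\Z^d$. So Lemma \ref{known}(ii) gives, in probability,
\[
\max_{v\in V_m}|\dist(\tilde z,v)-\nu(v-z)|=o(m).
\]
By the triangle inequality, uniformly for $u,v\in V_m$,
\[
|\dist(u,v)-\nu(u-v)|\le2\nu(u-z)+o(m).
\]
Now let $x$ run over a finite $\eps$-net of $\Omega$, choose $x$ nearest to $u/m$,
and let $\eps\to0$.

For (iv), a volume comparison gives (R2) with the bound $O(r^{-d})$. To check
(R1), tile $\R^d$ by cubes of side $m^{1/8}$. With probability tending to $1$,
every cube that meets $m\Omega$ contains $O(m^{d/8})$ vertices. This is trivial
for the lattice, and follows from Chernoff's bound for the Poisson process. Also
$\#V_m\gg m^d$ by (i). Hence, for $1/m\le r\le1$,
\[
\mu(B(v,r))\ll m^{-d}(rm+m^{1/8})^d\ll r^d+m^{-7d/8}\ll r^{3/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{perc}}

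Any sequence of values of $m$ tending to infinity has a subsequence along which,
almost surely, the limits in Lemma \ref{est}(i),(ii) hold and the events in
(iii),(iv) occur eventually. It is enough to argue along such a subsequence, with
the configuration fixed. Write $w_m=\bw(\Gamma[m\Omega])$ and
$b=\beta(\Omega,\nu,\vol)$. Taking a multiple of a coordinate as test function
shows that $b<\infty$. Also $b>0$, since $\Omega$ is bounded.

We begin with the upper bound. Fix $\eps>0$, and choose $F:\Omega\to\R$ that is
$1$-Lipschitz for $\nu$ and has $\Lambda_0(F;\vol)\le b+\eps$. For $v\in V_m$ define
\[
f(v)=\min_{u\in V_m}\Bigl(F(u/m)+\frac{\dist(u,v)}m\Bigr).
\]
This function changes by at most $1/m$ along each edge. By Lemma \ref{est}(ii),
$f(v)=F(v/m)+o(1)$ uniformly. Fix $\eta>0$. By Lemma \ref{est}(i) and Lemma
\ref{stable}, for large $m$ and with respect to the uniform probability measure
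on $V_m$,
\[
\Lambda_\eta(f)\le C:=\frac{\vartheta m^d}{\#V_m}\,(b+2\eps).
\]
Since $C\to(b+2\eps)/\vol(\Omega)$, we may take the constant $K$ of Lemma
\ref{est}(iv) so large that $C\ge1/(3K)$, independently of $\eta$ and $\eps$.
Edges have Euclidean length at most $1$. So for $\eta\le\eta_0$, Lemma
\ref{smooth} applies with $\rho(u,v)=|u-v|/m$ and $D=m$. It gives
\[
\bw(\Gamma[V_m])\le(1+12\eta^a)(b+2\eps)\,\vartheta m^{d-1}.
\]
The other components of $\Gamma[m\Omega]$ have at most $m^{1/2}$ vertices each,
and we list them one after another. Letting $\eta$ and $\eps$ tend to $0$, we get
$\limsup m^{1-d}w_m\le\vartheta b$.

For the lower bound, fix $0<t<1$, and put $\Omega'=t\Omega$ and
$V'_m=\CC\cap m\Omega'$. We claim that, uniformly for $u,v\in V_m'$,
\begin{equation}\label{inside}
\dist_{\Gamma[m\Omega]}(u,v)\le\nu(u-v)+o(m).
\end{equation}
By convexity, the segment from $u$ to $v$ is at Euclidean distance at least $cm$
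from the complement of $m\Omega$, where $c=c(t,\Omega)>0$. Cut it into $k$ equal
parts, with $k$ a large constant. By Lemma \ref{est}(i), there are
$u=u_0,u_1,\dots,u_k=v$ in $V_m$ within $o(m)$ of the division points. By Lemma
\ref{est}(ii),
\[
\dist(u_i,u_{i+1})\le\nu(u-v)/k+o(m)<cm/2.
\]
Edges have length at most $1$, so a shortest path from $u_i$ to $u_{i+1}$ stays in
$m\Omega$. Concatenating these paths proves \eqref{inside}.

Let $\pi$ be an optimal ordering of $\Gamma[m\Omega]$, and put
$f(v/m)=\pi(v)/(w_mm)$ for $v\in V_m'$. Let $\sigma_m'$ be the restriction of
$\sigma_m$ to $\Omega'$. As in Lemma \ref{order}(i),
\[
\Lambda_\eta(f;\sigma'_m)\le\frac{w_m}{\vartheta m^{d-1}}\qquad(\eta\ge1/m).
\]
By \eqref{inside}, $|f(x)-f(y)|\le\nu(x-y)+o(1)$ uniformly for $x,y\in V'_m/m$.
Therefore the $1$-Lipschitz function
\[
F(x)=\min_{y\in V_m'/m}\bigl(f(y)+\nu(x-y)\bigr)
\]
agrees with $f$ up to $o(1)$ on $V_m'/m$. Also $\sigma'_m$ converges weakly to
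Lebesgue measure on $\Omega'$. For fixed $\eta>0$, Lemma \ref{stable} now gives
\[
\beta_\eta(\Omega',\nu,\vol)\le(1+o(1))\frac{w_m}{\vartheta m^{d-1}}+o(1).
\]
Let $m\to\infty$ and then $\eta\to0$. By Lemma \ref{limit}(i) and scaling,
\[
\liminf m^{1-d}w_m\ge\vartheta\,\beta(\Omega',\nu,\vol)=t^{d-1}\vartheta b.
\]
Letting $t\to1$ completes the proof. \qed

\section{Proof of Theorem \ref{main}}

Take $\Omega=[-\frac12,\frac12]^d$. We first show that
\begin{equation}\label{cube}
\beta(\Omega,|\cdot|,\vol)=1.
\end{equation}
The function $x_1$ gives the upper bound. For the lower bound we use the standard
transfer of Gaussian isoperimetry to the cube (Ch.~2 of \cite{Led}). Let $\Phi$
be the standard normal distribution function. Applied to each coordinate,
$\Phi-\frac12$ is a $(2\pi)^{-1/2}$-Lipschitz map that carries Gaussian measure
to Lebesgue measure on $\Omega$. So if $F$ is $1$-Lipschitz on $\Omega$ with median
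$y$, the Gaussian isoperimetric inequality gives
\[
\vol(|F-y|\le t)\ge2\Phi(\sqrt{2\pi}\,t)-1=2t+O(t^3).
\]
Hence $\Lambda_0(F)\ge1$, which proves \eqref{cube}.

Multiplying a metric by $\kappa$ divides $\beta$ by $\kappa$. So in the Poisson
model, Theorem \ref{perc} gives
\begin{equation}\label{poisson}
m^{1-d}\bw(\Gamma[m\Omega])\to L:=\lambda\theta(\lambda)/\kappa(\lambda).
\end{equation}
To pass to exactly $n$ points, put $m=1/r$, so that $\lambda m^d=n$. Let $m_n$ be
the least $t$ for which $t\Omega$ contains $n+1$ Poisson points. Then
$\lambda m_n^d$ is a sum of $n+1$ independent standard exponential variables.
Thus $m_n/m\to1$ in probability and $\PP(m_n\le m)\to\frac12$.

Divide the $n$ points in the interior of $m_n\Omega$ by $m_n$. The resulting
points are independent and uniform in $\Omega$, and are independent of $m_n$. We
use them to construct $G(n,\cdot)$. Bandwidth is monotone under taking
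subgraphs. Comparing with $\Gamma[(1\pm\eps)m\Omega]$ and using \eqref{poisson},
we see that $m^{1-d}\bw(G(n,1/m_n))\to L$ in probability. If $m_n\le m$, then
$G(n,r)\subset G(n,1/m_n)$. By independence,
\begin{multline*}
\PP(m_n\le m)\,\PP\bigl(m^{1-d}\bw(G(n,r))>L+\eps\bigr)\\
\le\PP\bigl(m^{1-d}\bw(G(n,1/m_n))>L+\eps\bigr)\to0.
\end{multline*}
The event $m_n\ge m$ handles the lower tail in the same way. Since
$\lambda m^{d-1}=nr$, this proves (i).

For (ii), let $d=2$ and $\kappa=\kappa(p)=\nu(1,0)$. By the symmetries of $\nu$,
\[
\kappa|x_1|\le\nu(x)\le\kappa\|x\|_1.
\]
The first inequality shows that $\kappa x_1$ is $1$-Lipschitz, so
$\beta(\Omega,\nu,\vol)\le1/\kappa$. The second shows that
$\beta(\Omega,\nu,\vol)\ge\beta(\Omega,\|\cdot\|_1,\vol)/\kappa$. Chv\'atalov\'a
\cite{Ch} proved that the $k\times k$ grid has bandwidth $k$ for $k\ge2$. So
Theorem \ref{perc} with $p=1$ gives $\beta(\Omega,\|\cdot\|_1,\vol)=1$. Hence
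$\beta(\Omega,\nu,\vol)=1/\kappa$, and (ii) follows from Theorem \ref{perc}. \qed

\section{Proof of Theorem \ref{det}}

Put $\rho=\dist/D$. Apply (R2) with $r=1$ to vertices spaced
$\lfloor D\rfloor+1$ apart on a longest geodesic. This shows that $G/D$ has
diameter less than $2K$. Consequently every $1$-Lipschitz $f$ has
$\Lambda_\eta(f)\ge1/(3K)$ when $\eta\le1$. The two inequalities in (i) now follow
from Lemma \ref{order}(i) and Lemma \ref{smooth}.

For (ii), choose $\eta\le\eta_0$ with $12\eta^a\le\eps/3$, and put $s=\eps\eta/9$
and $D_0=1/s$. Compute all distances, and a maximal set $S$ of vertices at mutual
$\rho$-distances greater than $s$. By (R2), $\#S=O_{K,\eps}(1)$. For each of the
$O_{K,\eps}(1)$ functions $\varphi:S\to s\Z\cap[0,2K+1]$, form the $1$-Lipschitz
function
\[
f_\varphi(v)=\min_{x\in S}\bigl(\varphi(x)+\rho(v,x)\bigr),
\]
and compute $\Lambda_\eta(f_\varphi)$ in $O(n^2)$ operations.

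Let $f$ be the function that Lemma \ref{order}(i) associates with an optimal
ordering, shifted to have minimum $0$. The choice $\varphi=s\lceil f/s\rceil$ gives
$f\le f_\varphi\le f+3s$. Therefore
\[
\min_\varphi\Lambda_\eta(f_\varphi)\le(1+3s/\eta)\Lambda_\eta(f)
\le(1+\eps/3)\,D\bw(G)/n.
\]
Apply Lemma \ref{smooth} to a minimizer. With probability at least $\frac12$, the
resulting width is at most $(1+\eps/3)^2\bw(G)\le(1+\eps)\bw(G)$. \qed

\section{Proof of Theorem \ref{maps}}

Put $X_n=G_n/D_n$ and $Y_n=D_n\bw(G_n)/\#V(G_n)$. Fix $\eps>0$, the corresponding
$K$, and $0<\eta\le\eta_0$. For large $n$, Theorem \ref{det}(i) shows that with
probability at least $1-\eps$,
\[
\beta_\eta(X_n)\le Y_n\le(1+12\eta^a)\beta_\eta(X_n)\le2/\eta.
\]
In particular, $(Y_n)$ is tight. By Lemma \ref{limit},
$\beta_\eta(X_n)\to\beta_\eta(X)$ in distribution, and
$\beta_\eta(X)\uparrow\beta(X)$. Let $n\to\infty$, then $\eta\to0$, then
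$\eps\to0$. We find that $Y_n\to\beta(X)$ in distribution on $[0,\infty]$. The
limit is finite by tightness, and is at least $1/\diam X$. This proves (i).

For (ii), let $D=(8n/9)^{1/4}$. The graph $Q_n$ has $n+2$ vertices. By the theorem
of Le Gall \cite{LG} and Miermont \cite{Mi}, $Q_n/D\to\mathbb S$ in distribution
(see \cite{ABW} for the GHP form). It remains to check regularity.

We use the Cori--Vauquelin--Schaeffer bijection, as presented in \cite{LGM}. It
encodes $Q_n$, together with a uniform vertex $v_*$, by a sign and a uniform
labeled plane tree with $n$ edges. The root has label $0$, and labels change by
$0$ or $\pm1$ along edges. The vertices of the tree are those of $Q_n$ other than
$v_*$. Let $v_0,\dots,v_{2n}$ be its contour sequence, with labels
$L_0,\dots,L_{2n}$. We need the following facts from \cite{LGM}.
\begin{enumerate}
\item[(a)] $v_0$ is the end of the root edge of $Q_n$ farther from $v_*$, and
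$\dist(v_*,v_0)=1-\min_iL_i$.
\item[(b)] $\dist(v_i,v_j)\le L_i+L_j-2\min_{i\le l\le j}L_l+2$ for $i\le j$.
\item[(c)] $\EE|L_i-L_j|^{4q}\ll_q|i-j|^q$ for each integer $q\ge1$.
\end{enumerate}

By (c) with $q=6$ and Kolmogorov's criterion, the variables
\[
A_n=\max_{i\ne j}\frac{n^{-1/4}|L_i-L_j|}{(|i-j|/n)^{1/5}}
\]
are tight. Suppose $rD\ge4$. By (b), the contour can be cut into
$O((1+A_n^5)r^{-5})$ intervals, each of diameter at most $rD$ in $Q_n$. If instead
$rD<4$, then $n+2\ll r^{-4}$. In either case (R2) holds with probability close to
$1$ when $K$ is large.

For (R1) we use the following estimate, of a kind that is familiar in this
subject. We prove it below.

\begin{lem}\label{ball}
Uniformly for $n\ge2$ and $k\ge1$, we have $\EE\,\#B(v_*,k)\ll k^4$ in $Q_n$.
\end{lem}

Work in $Q_n/D$, and let $r\in[1/D,1]$ be a power of $2$. Suppose that
$\mu(B(v,r))>Cr^{3/2}$ for some $v$. Then $\mu(B(u,2r))>Cr^{3/2}$ for all
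$u\in B(v,r)$, and so
\[
\int\mu(B(u,2r))\,d\mu(u)>C^2r^3.
\]
By Lemma \ref{ball}, the left side has expectation $O(r^4)$. The event in
question therefore has probability $O(r/C^2)$. Summing over $r$, we see that with
probability $1-O(C^{-2})$, condition (R1) holds with $K=\max(2,2^{3/2}C)$. Part
(ii) now follows from part (i). \qed

\begin{proof}[Proof of Lemma \ref{ball}]
We may assume that $k$ is an integer. Let $p_n(k)=\PP(\min_iL_i>-k)$. Each vertex
of $B(v_*,k)$ other than $v_*$ is the farther end of at least one edge, and the
root is uniform among the $2n$ edges. So (a) gives
$\EE\,\#B(v_*,k)\le1+2np_n(k)$. We must show that $p_n(k)\ll k^4/n$.

Give a labeled tree with $n$ edges the weight $(z/12)^n$. Let $R_k$ be the
generating function of trees with all labels greater than $-k$. The total weight
of trees with $n$ edges is of order $n^{-3/2}z^n$, so it suffices to prove that
$[z^n]R_k\ll k^4n^{-5/2}$.

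Put $\zeta=\sqrt{1-z}$, and define $x=e^{-\omega}$ by
\[
x+\frac1x=2+\frac{6\zeta}{1-\zeta},\qquad|x|\le1.
\]
The formula of Bouttier, Di Francesco and Guitter \cite{BDG} can be written as
$R_k=2(1-W)/(1+\zeta)$, where
\begin{equation}\label{bdg}
W=\frac{x^k(1-x)(1-x^2)}{(1-x^{k+1})(1-x^{k+2})}
=\frac{\sinh(\omega/2)\sinh\omega}
{\sinh\frac{(k+1)\omega}2\,\sinh\frac{(k+2)\omega}2}.
\end{equation}
When $\Re\zeta\ge0$, the number $x+1/x$ lies outside the open disc with diameter
$[-4,2]$. So $|x|<1$ there, except at $\zeta=0$. Hence $R_k$ is analytic and
bounded in the $z$-plane slit along $[1,\infty)$. Regard $R_k$ as a function of
$\zeta$. Moving the contour in Cauchy's formula onto the slit gives
\[
|[z^n]R_k|\le\frac1\pi\int_0^\infty
\frac{|\Im R_k(i\sqrt t)|}{(1+t)^{n+1}}\,dt.
\]
Since $\int_0^\infty t^{3/2}(1+t)^{-n-1}dt\ll n^{-5/2}$, it is enough to show that
\begin{equation}\label{im}
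|\Im R_k(i\tau)|\ll k^4\tau^3\qquad(\tau>0).
\end{equation}

Near $\zeta=0$, the quantity $\omega^2=6\zeta+O(\zeta^2)$ is analytic in $\zeta$,
and $W$ is even in $\omega$. By \eqref{bdg}, there is an absolute constant $c>0$
such that $R_k$ is analytic in $|\zeta|\le2c/k^2$ and satisfies $R_k-2\ll k^{-2}$
there. Moreover,
\[
1-W=\frac{k(k+3)}{(k+1)(k+2)}\Bigl(1+\frac{\omega^2}6+O_k(\omega^4)\Bigr),
\]
so the Taylor series of $R_k$ in $\zeta$ has no linear term. Its coefficients are
real, and Cauchy's estimates give \eqref{im} for $\tau\le c/k^2$.

Now let $\zeta=i\tau$ with $\tau>c/k^2$. We have $1-|x|\gg\min(\sqrt\tau,1)$. For
small $\tau$ this follows from $\omega^2\sim6i\tau$, and for the remaining $\tau$
it follows by compactness, since $x+1/x\to-4$ as $\tau\to\infty$. So the
denominator of the first fraction in \eqref{bdg} is $\gg1$ in modulus. Its
numerator has modulus at most $2|1-x|^2\le2|x+1/x-2|\le12\tau$. Thus
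$R_k(i\tau)-2\ll\tau\ll k^4\tau^3$, which completes the proof of \eqref{im}.
\end{proof}

\end{document}
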